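\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}

\title{A short bijective proof of rationality for higher-genus maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2017, Lepoutre encoded the bicolorable maps of genus $g$ by unicellular blossoming maps. From this he derived a bijective proof of the theorem of Bender and Canfield, which says that the generating series of maps of genus $g$ is rational in $z$ and $\sqrt{1-12z}$. We give short, self-contained proofs of the bijection and of the rationality. The main new tool is a real-valued height function, obtained by spreading a compensating charge evenly around the face of a unicellular map. It replaces the study of the offset graph.

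The same argument also yields the rationality of the series counting maps by vertices and faces.

\textbf{keywords:} maps, higher genus, blossoming bijection, cycle lemma, reciprocity, rationality.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{map} of genus $g$ is a graph drawn on the orientable surface with $g$ handles so that it cuts the surface into discs. Tutte counted rooted planar maps in \cite{Tut63}. Three decades later, it was found that the square root in his formula suffices in every genus.

\begin{thm}[Bender and Canfield \cite{BC91}]\label{thm:rat}
Let $g\geq0$, and let $M_g(z)$ count rooted maps of genus $g$ by edges. Then $M_g(z)$ is a rational function of $z$ and $\sqrt{1-12z}$.
\end{thm}

Equivalently, $M_g$ is rational in the series $T=(1-\sqrt{1-12z})/6$, which satisfies $T=z+3T^2$ and counts a family of trees. Lepoutre gave the first proof, valid in all genera, in which these trees are actually found inside the maps. It rests on the following extension of a planar bijection of Schaeffer \cite{Sch97}, whose terms are defined in Section~\ref{subs:closure}.

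\begin{thm}[Lepoutre \cite{Lep19}]\label{thm:bij}
Rooted bicolorable maps are in explicit bijection with well-rooted well-labeled well-oriented unicellular blossoming maps. The bijection preserves the genus and the number of vertices of each degree.
\end{thm}

The aim of this paper is to give a simpler proof of Theorem~\ref{thm:bij} and a simpler derivation of Theorem~\ref{thm:rat} from it. We also recover Lepoutre's refinement, that rationality holds for each \emph{scheme} separately. The only facts about maps that we take for granted are Euler's formula, the coding of plane trees by Dyck words, and the classical radial construction.

We first recall the existing proofs. The proof in \cite{BC91} solves functional equations for maps with several boundaries by induction on the topology. So does the topological recursion \cite{Eyn16}, which has recently received a bijective interpretation \cite{BGM26}. Chapuy, Marcus and Schaeffer \cite{CMS09} worked in a fixed genus, and decomposed labeled unicellular maps into schemes, branches and trees. They obtained rational functions of an auxiliary series, and observed that rationality in $T$ amounts to a symmetry under inversion of that series. Lepoutre established this symmetry for blossoming maps. Albenque and Lepoutre \cite{AL26}, starting from his bijection and his schemes, simplified the final computation and extended it to two variables. Theirs is the simplest bijective proof that we know. Do\l{}\k{e}ga and Lepoutre \cite{DL20} treated non-orientable surfaces.

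We keep the bijection of \cite{Lep19} and the general plan of \cite{CMS09,Lep19}. The proof changes in four places.
\begin{enumerate}
\item The bijection follows from a choice of spanning tree that is forced level by level (Lemma~\ref{lem:tree}). Neither Propp's lattice of orientations \cite{Pro93} nor an exploration algorithm is needed.
\item The blossoming maps are described by a condition that mentions no root, label or orientation (Definition~\ref{def:equitable}). There is therefore no rerooting procedure to define or justify.
\item The offset graph, and the case analysis showing that it is acyclic, are replaced by an average of four real numbers (Proposition~\ref{prop:height}). This is the main new idea.
\item This average gives the vertices of a scheme real positions, which can be taken distinct. With no ties to handle, the symmetry reduces to reversing a product of geometric series (Lemma~\ref{lem:recip}). The same lemma covers the case of two variables.
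\end{enumerate}

Several ingredients are borrowed. The role of a geodesic tree of the dual map is explained in \cite{Lep19,DL20}, and condition (O2) below is the one used in \cite{DL20}. That a submap and its dual complement have the same tour is used in \cite{BC11,Lep19}. Charges on blossoming trees appear in \cite{BDG02}. The use of the cycle lemma \cite{DM47} goes back to \cite{Sch97}, and our good leaves are the well-rootable stems of \cite{Lep19}. Orderings of the vertices are paired with their reverses in \cite{Lep19,AL26}. Our version of this pairing is an instance of Stanley's reciprocity \cite{Sta74}, proved by a generic shift in the manner of Beck and Sottile \cite{BS07}.

\medskip
{\bf Organization of the paper:} Section~\ref{sec:maps} contains the definitions, and Section~\ref{sec:bij} proves Theorem~\ref{thm:bij}. Section~\ref{sec:count} reduces Theorem~\ref{thm:rat} to the symmetry of a lattice sum, which is established in Section~\ref{sec:sym}. Section~\ref{sec:biv}, which is not needed for the two theorems, treats the enumeration by vertices and faces.

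\medskip
{\bf Notation:} In an oriented graph $(V,E)$, an edge $e$ goes from $e^-$ to $e^+$. For $k\in\R^V$, we define $dk\in\R^E$ by $dk_e=k(e^+)-k(e^-)$. For $n\in\Z^E$, we write $\|n\|=\sum_e|n_e|$.

\section{Maps and blossoming maps}\label{sec:maps}

We use the standard description of maps by permutations.

\begin{defn}[map, corner, root]
A \emph{map} is a pair $(\sigma,\alpha)$ of permutations acting transitively on a nonempty finite set of \emph{half-edges}, where $\alpha$ is an involution without fixed points. Its \emph{vertices}, \emph{edges} and \emph{faces} are the cycles of $\sigma$, $\alpha$ and $\sigma\alpha$. Its \emph{genus} is given by Euler's formula. The \emph{corner} $a$ is the sector between the half-edges $\sigma^{-1}a$ and $a$. A map is \emph{rooted} if one half-edge, or equivalently one corner, is marked.
\end{defn}

Maps are taken up to isomorphism, and $\sigma$ turns counterclockwise. By transitivity, an automorphism that fixes a half-edge is trivial. The map without edges is left out, which only changes $M_0$ by a constant.

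\begin{defn}[dual, bicolorable, $4$-valent]
The \emph{dual} of $m=(\sigma,\alpha)$ is $m^*=(\sigma\alpha,\alpha)$. It has the same edges and root as $m$, and its vertices are the faces of $m$. The map $m$ is \emph{bicolorable} if $m^*$ is bipartite, and \emph{$4$-valent} if every cycle of $\sigma$ has length $4$.
\end{defn}

Placing a vertex on each edge of a map and an edge across each corner gives its \emph{radial map}. The following fact is classical; see \cite{Tut63}, or \cite[Section~2]{AL26} for arbitrary genus.

\begin{prop}\label{prop:radial}
The radial construction is a bijection from rooted maps of genus $g$ with $n$ edges to rooted $4$-valent bicolorable maps of genus $g$ with $n$ vertices. The vertices of a map become the faces colored like the root face, and its faces become the faces of the other color.
\end{prop}

\begin{defn}[blossoming map, charge, tour]
A \emph{blossoming map} is defined like a map, except that $\alpha$ may have fixed points. These are called \emph{stems}. They count in the degrees of vertices, but are not edges. Each stem is either a \emph{bud}, which points away from its vertex and has \emph{charge} $+1$, or a \emph{leaf}, which points toward its vertex and has charge $-1$. The map is \emph{unicellular} if $\sigma\alpha$ has a single cycle, called the \emph{tour}.
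\end{defn}

We view each half-edge $a$ as a step of the tour, leading from the corner $a$ to the corner $\sigma\alpha a$. This step either crosses a stem, or runs along one \emph{side} of an edge with the face on its right.

\section{Closing blossoming maps}\label{sec:bij}

\subsection{Well-labeled maps and their closure}\label{subs:closure}

Let $b$ be a rooted unicellular blossoming map of total charge $0$. Its \emph{contour word} lists the charges of the stems along the tour, starting from the root. The \emph{height} $h(a)$ of a step or corner $a$ is the total charge of the steps that precede $a$.

\begin{defn}[well-rooted, well-oriented, well-labeled]
Suppose that the root of $b$ is a bud, that its edges are oriented, and that its corners carry integer labels. Then $b$ is
\begin{itemize}
\item \emph{well-rooted} if its contour word is a Dyck word;
\item \emph{well-oriented} if the tour runs along each edge backward before running along it forward;
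\item \emph{well-labeled} if the labels are constant along each side of an edge, the label to the left of each edge or stem is one more than the label to its right,\footnote{We follow the left--right convention of \cite{AL26}, for which the tour goes up at each bud.} and the root bud has labels $0$ and $1$.
\end{itemize}
The set of maps of genus $g$ with these three properties is denoted $\mathcal{O}_g$.
\end{defn}

The orientation is determined by the tour, and the labels can only be the heights. Moreover, the side of an edge that is met first is its left side. Hence $\mathcal{O}_g$ is simply the set of rooted unicellular blossoming maps of genus $g$ such that:
\begin{itemize}
\item[(O1)] the contour word is a Dyck word;
\item[(O2)] for each edge $\{a,a'\}$ with $a$ met before $a'$, we have $h(a')=h(a)-1$.
\end{itemize}
These conditions force the root to be a bud, since otherwise some height would be $-1$.

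\begin{defn}[closure]
If $b$ satisfies \textup{(O1)}, match its buds and leaves as opening and closing parentheses, and join each pair into an edge. The resulting rooted map is the \emph{closure} of $b$.
\end{defn}

Here is the precise form of Theorem~\ref{thm:bij}.

\begin{thm}\label{thm:closure}
The closure is a bijection from $\mathcal{O}_g$ to the set of rooted bicolorable maps of genus $g$. It preserves the vertices and their degrees.
\end{thm}

\begin{proof}
The closure does not change $\sigma$. By Lemma~\ref{lem:cut} below, the maps that satisfy (O1) and have closure $m$ correspond to the spanning trees of $m^*$, and have the genus of $m$. By Lemma~\ref{lem:tree}, exactly one of them satisfies (O2) if $m$ is bicolorable, and none does otherwise.
\end{proof}

\subsection{Cutting along a dual tree}

\begin{lem}\label{lem:cut}
Send a map $b$ satisfying \textup{(O1)} to its closure $m$, together with the set $A$ of new edges. This is a genus-preserving bijection onto the pairs formed by a rooted map $m$ and a spanning tree $A$ of $m^*$. The tour of $b$ is the walk around $A$, and $h(a)$ is the depth in $A$ of the vertex of $m^*$ that contains $a$.
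\end{lem}

\begin{proof}
Let $A$ be any set of edges of $m=(\sigma,\alpha)$, and let $\alpha_A$ agree with $\alpha$ on $A$ and fix the other half-edges. Cutting the edges of $A$ into stems replaces $\alpha$ by $\alpha\alpha_A$, so the face permutation becomes
\[\theta=(\sigma\alpha)\,\alpha_A .\]
Read in $m^*$, this is the walk around $A$: it runs along the edges of $A$ and steps over all other half-edges.

If $A$ is a spanning tree of $m^*$, then $\theta$ is a single cycle. In each edge of $A$, make the half-edge met first a bud and the other a leaf. The contour word is then the Dyck word of the plane tree $A$. Thus heights are depths, and the closure restores $m$.

Conversely, let $(m,A)$ come from $b$. Then $\sigma\alpha=\theta\alpha_A$ follows the tour of $b$, except that it jumps from each stem to the step just after the matching stem. Its cycles are therefore the vertices of the plane tree coded by the contour word, and $A$ is a spanning tree of $m^*$. Finally, the closure adds $|A|$ edges and $|A|$ faces, so it preserves the genus.
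\end{proof}

Condition (O2) now reads as follows: \emph{each edge of $m^*$ outside $A$ joins two consecutive depths, and the walk around $A$ meets its deeper end first.}

\begin{lem}\label{lem:tree}
The map $m^*$ has exactly one spanning tree with this property if it is bipartite, and none otherwise.
\end{lem}

\begin{proof}
If $A$ has the property, then every edge of $m^*$ joins consecutive depths. So $m^*$ is bipartite, and depth in $A$ equals distance to the root vertex in $m^*$. Assume therefore that $m^*$ is bipartite, and call this distance the \emph{level}. We must choose, for each vertex $v$ of level $i+1$, a parent edge among its edges to level $i$.

Suppose that the choices are made up to level $i$. They determine the order in which the walk meets the half-edges at vertices of level $i$, since later choices only insert excursions to deeper levels. Let $a_1,\dots,a_r$ be those that lead to $v$, in this order. If we choose the edge of $a_j$, then all half-edges at $v$ are met during the excursion that follows $a_j$. For $l\neq j$, the edge of $a_l$ is thus met at $v$ first if and only if $l>j$. So the property holds for all these edges exactly when $j=1$. Induction on $i$ gives existence and uniqueness.
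\end{proof}

The proof also describes the inverse of the closure: attach each dual vertex by the first edge that reaches it from the previous level, and cut these edges.

\section{Enumeration by schemes}\label{sec:count}

By Proposition~\ref{prop:radial} and Theorem~\ref{thm:closure}, the series $M_g(z)$ counts the $4$-valent maps of $\mathcal{O}_g$ by vertices. We denote their set by $\mathcal{O}_g^\times$.

\subsection{Forgetting the root}

Removing the two sides of an edge splits the tour into two \emph{arcs}.

\begin{defn}[equitable map, good leaf]\label{def:equitable}
Let $u$ be an unrooted $4$-valent unicellular blossoming map of total charge $-2$. An edge is \emph{equitable} if each of its arcs has charge $-1$, and $u$ is \emph{equitable} if all its edges are. A leaf is \emph{good} if, in the tour started just after it, the accumulated charge reaches $-2$ only at the last step.
\end{defn}

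\begin{lem}\label{lem:cycle}
Turning the root bud into a marked leaf is a bijection from $\mathcal{O}_g^\times$ to equitable maps of genus $g$ with a marked good leaf. Every equitable map has exactly two good leaves.
\end{lem}

\begin{proof}
The change makes the total charge $-2$. Condition (O1) says that the new leaf is good. Condition (O2) says that, for each edge, the arc avoiding the root has charge $-1$, and then so has the other arc.

Now repeat the tour periodically in both directions. The accumulated charge is a walk with steps in $\{0,\pm1\}$ that drops by $2$ in each period. A leaf is good exactly when it takes this walk to a value never visited before. Each integer has one first visit, and a shift by one period lowers that integer by $2$. So there are two good leaves, one for each parity.
\end{proof}

\subsection{Reducing an equitable map to a scheme}

\begin{defn}[tree, branch, shift]
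A \emph{tree} is either a leaf, or an edge leading to a vertex that carries two trees and, in any of the three positions, a bud. A \emph{branch} is an oriented path with at least one edge, each inner vertex of which carries one bud and one leaf. Its \emph{shift} is the total charge on its right side.
\end{defn}

Trees are counted by $T=z+3T^2$ according to leaves, and hence by $T/z$ according to vertices. The left side of a branch has the opposite charge to its right side.

This already settles genus $0$. There, an equitable map with $n$ vertices has $n+2$ leaves, and marking any one of them gives a tree with $n$ vertices. By Lemma~\ref{lem:cycle}, $(n+2)[z^n]M_0=2[z^{n+1}]T$ for $n\geq1$. So $z^2(1+M_0)$ has derivative $2T$, and $z=T-3T^2$ gives $z^2(1+M_0)=T^2-4T^3$. From now on, $g\geq1$.

\begin{defn}[scheme, admissible vector]
A \emph{scheme} is a $4$-valent unicellular blossoming map $s$ of total charge $-2$ with at most one stem at each vertex. We write $(V,E)$ for its graph, and orient the edges arbitrarily. Given $n\in\Z^E$, put charge $n_e$ on the right side of each edge $e$ and $-n_e$ on its left side. The vector $n$ is \emph{admissible} if both arcs of every edge then have charge $-1$, counting stems and sides. The set of admissible vectors is denoted $N_s$.
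\end{defn}

A scheme of genus $g$ satisfies $|E|=|V|-1+2g$ and $2|E|\geq3|V|$. Thus $|V|\leq4g-2$, and there are finitely many schemes of genus $g$.

\begin{lem}\label{lem:decomp}
The equitable maps of genus $g$ are the maps obtained from a scheme of genus $g$ by first replacing the edges by branches whose shifts form an admissible vector, and then replacing every leaf by a tree. The scheme, the branches and the trees are determined by the map.
\end{lem}

\begin{proof}
Consider any $4$-valent unicellular blossoming map of genus $g$ and total charge $-2$. If a vertex has three stems, its edge is equitable if and only if these are one bud and two leaves. In that case, replacing the vertex and its edge by a leaf changes the charge of no other arc. Repeating this operation removes the trees. It ends when every vertex has at most two stems, and the result does not depend on the order of the removals. There are still more edges than vertices, so some vertices have at most one stem. The other vertices lie on paths between these.

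At a vertex with two stems, the two edges have arcs whose stems differ exactly by these two. So if one of the edges is equitable, the other is equitable if and only if the vertex carries a bud and a leaf. Hence the map is equitable if and only if each path is a branch and contains an equitable edge. In an arc of such an edge, the stems of its own branch cancel, and each side of another branch contributes the shift or its opposite. So the last condition is the admissibility of the shifts.
\end{proof}

\subsection{The series of a scheme}

Let $M_s(z)$ be the contribution to $M_g(z)$ of the maps whose equitable map has scheme $s$. Define power series $D$ and $B$ in $T$, and a power series $F_s$, by
\[
D=T(1+4D+D^2),\qquad B=\frac{1}{T(D^{-1}-D)},\qquad F_s(D)=\sum_{n\in N_s}D^{\|n\|}.
\]

\begin{lem}\label{lem:series}
If the scheme $s$ has $l$ leaves, then
\[M_s(z)=\frac{2}{|\Aut s|}\;z^{|V|}\,(T/z)^{l}\,B^{|E|}\,F_s(D).\]
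\end{lem}

\begin{proof}
An inner vertex of a branch, with the tree that replaces its leaf, has weight $z\cdot T/z=T$. Of the six ways to place its stems, four put both on the same side and contribute $0$ to the shift. The other two contribute $1$ and $-1$. So the branches of shift $j$ are counted by
\begin{equation}\label{eq:branch}
[w^j]\,\frac{1}{1-T(w+4+w^{-1})}=[w^j]\,\frac{D/T}{(1-Dw)(1-Dw^{-1})}=BD^{|j|}.
\end{equation}
By Lemma~\ref{lem:decomp}, the series $z^{|V|}(T/z)^lB^{|E|}F_s(D)$ counts equitable maps equipped with an isomorphism from their scheme to $s$. Marking a good leaf as well doubles this series. By Lemma~\ref{lem:cycle}, the resulting objects are also counted by $|\Aut s|\,M_s(z)$. Symmetries do not disturb this double count, because either decoration alone leaves no nontrivial automorphism.
\end{proof}

The next statement is proved in Section~\ref{sec:sym}.

\begin{thm}\label{thm:sym}
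For every scheme $s$, the series $F_s$ is rational and $F_s(D^{-1})=(-1)^{|V|-1}F_s(D)$.
\end{thm}

It implies the following refinement of Theorem~\ref{thm:rat}, also due to Lepoutre.

\begin{thm}\label{thm:byscheme}
For every scheme $s$, the series $M_s$ is a rational function of $T$.
\end{thm}

\begin{proof}
Since $|E|-|V|+1=2g$ is even, Theorem~\ref{thm:sym} shows that the rational function $(D^{-1}-D)^{-|E|}F_s(D)$ is invariant under $D\mapsto D^{-1}$. It is therefore a rational function of $D+D^{-1}=T^{-1}-4$. We conclude by Lemma~\ref{lem:series} and $z=T-3T^2$.
\end{proof}

Summing over the finitely many schemes of genus $g$ gives Theorem~\ref{thm:rat}.

\begin{ex*}
A scheme of genus $1$ has two vertices joined by three edges, with a leaf at each vertex. Its face is a hexagon, in which the leaves are at opposite or at adjacent corners. In the first case, $|\Aut s|=2$ and $N_s=\{(k,k,k):k\in\Z\}$. In the second, $|\Aut s|=1$ and $N_s=\{(k,k-1,k):k\in\Z\}$, for a suitable order and orientation of the edges. Hence
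\[
M_1=T^2B^3\,\frac{(1+D^3)+2(D+D^2)}{1-D^3}=\frac{T^2}{(1-2T)(1-6T)^2}=z^2+20z^3+307z^4+\cdots,
\]
which is the known series of rooted maps on the torus.
\end{ex*}

\section{Symmetry of the series of a scheme}\label{sec:sym}

Theorem~\ref{thm:sym} is trivial if $N_s$ is empty. Otherwise it is the combination of Proposition~\ref{prop:height} and the case $\mu=1$ of Lemma~\ref{lem:recip}.

\subsection{A real-valued height}

\begin{prop}\label{prop:height}
Let $s$ be a scheme and $n\in N_s$. Then:
\begin{itemize}
\item[\textup{(i)}] $N_s=\{n+dk:k\in\Z^V\}$;
\item[\textup{(ii)}] there is $\phi\in\R^V$ such that $|n_e-d\phi_e|<1$ for every edge $e$.
\end{itemize}
\end{prop}

\begin{proof}
Charge the sides according to $n$, and add a further charge $\varepsilon=1/|E|$ to each of the $2|E|$ sides. The total charge is now $0$. So there is a real function $H$ on the corners of $s$ that increases, at each step of the tour, by the charge of that step. Let
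\[\delta(a)=H(\sigma a)-H(a)\]
be the jump of $H$ across the half-edge $a$. If $a$ is a stem, then $\delta(a)=\pm1$ is its charge. Otherwise, the part of the tour from the corner $a$ to the corner $\sigma a$ consists of the two sides of the edge of $a$ and one of its arcs. Let $j(a)$ be the number of sides in this part. Admissibility says exactly that
\begin{equation}\label{eq:jump}
\delta(a)=-1+j(a)\,\varepsilon\qquad\text{whenever $a$ is not a stem.}
\end{equation}
We have $0<j(a)<2|E|$, because after the corner $\sigma a$ the tour leaves the vertex along a half-edge other than $a$. Therefore $|\delta(a)|<1$ whenever $a$ is not a stem.

(i) Let $n'\in\Z^E$, and let $H'$ be built from $n'$ in the same way. By \eqref{eq:jump}, $n'$ is admissible if and only if $H'$ has the same jumps as $H$. This means that $H'-H$ takes a single value $k(v)$ around each vertex $v$. Comparing increments along the tour, we see that this happens if and only if $n'-n=dk$ for some $k\in\R^V$. Since $s$ is connected and $n'-n$ is integral, $k$ can be taken integral.

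(ii) Let $\phi(v)$ be the mean of $H$ over the four corners of $v$, and let $\ell(a)=\frac12\bigl(H(a)+H(\sigma a)\bigr)$. For a half-edge $a$ at $v$,
\[
\ell(a)-\phi(v)=\tfrac14\bigl(H(a)+H(\sigma a)-H(\sigma^2a)-H(\sigma^3a)\bigr)=\tfrac14\bigl(\delta(\sigma^3a)-\delta(\sigma a)\bigr).
\]
At most one of $\sigma a$ and $\sigma^3a$ is a stem, so $|\ell(a)-\phi(v)|<\frac12$. Now let the edge $e$ have half-edges $a^-$ at $e^-$ and $a^+$ at $e^+$. Its two sides give
\[H(\sigma a^+)-H(a^-)=n_e+\varepsilon,\qquad H(\sigma a^-)-H(a^+)=-n_e+\varepsilon.\]
Subtracting, we get $n_e=\ell(a^+)-\ell(a^-)$, and so $|n_e-d\phi_e|<\frac12+\frac12$.
\end{proof}

\begin{rem}
In our terms, the offset graph of \cite{Lep19} records the nonzero entries of a particular admissible vector with values in $\{0,\pm1\}$. By (ii), $d\phi_e$ has the sign of $n_e$ on each of these edges. This explains why that graph is acyclic.
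\end{rem}

\subsection{Summing over orderings}

\begin{lem}\label{lem:recip}
Let $(V,E)$ be a connected oriented graph, with loops and multiple edges allowed, and let $\mu$ be a positive integer. Suppose that $n\in\Z^E$ and $\phi\in\R^V$ satisfy $|n_e-d\phi_e|<1$ for all $e$. Then the series
\[F(D)=\sum_{n'\in\,n+\mu\,d\Z^V}D^{\|n'\|}\]
is rational, and $F(D^{-1})=(-1)^{|V|-1}F(D)$.
\end{lem}

\begin{proof}
The inequalities are strict, so we may perturb $\phi$ until no two of its values differ by an integer. Put $\rho=n-d\phi$. The vectors in the sum are $n'=dp+\rho$, where $p$ ranges over $\phi+\mu\Z^V$ up to a global translation. The values of $p$ are distinct, so they define an ordering $\pi=(v_1,\dots,v_{|V|})$ of the vertices by increasing value. Let $F_\pi$ be the part of the sum with ordering $\pi$.

The sign $\eta_e$ of $dp_e$ depends only on $\pi$. If $e$ is not a loop, then $\eta_en'_e=|dp_e|+\eta_e\rho_e$ is an integer greater than $-1$. It is thus nonnegative, and
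\[|n'_e|=|dp_e|+\eta_e\rho_e .\]
For a loop, the hypothesis forces $n_e=0$, and both sides vanish. Summing over the edges gives
\[\|n'\|=\kappa+\sum_{i=1}^{|V|-1}c_it_i,\qquad\text{where}\quad \kappa=\sum_e\eta_e\rho_e,\quad t_i=p(v_{i+1})-p(v_i),\]
and $c_i\geq1$ is the number of edges between $\{v_1,\dots,v_i\}$ and its complement. The gaps $t_i$ range independently over $\gamma_i+\mu\Z_{\geq0}$, where $\gamma_i\in(0,\mu)$ is the residue of $\phi(v_{i+1})-\phi(v_i)$ modulo $\mu$. Hence
\[F_\pi(D)=\frac{D^{\,r}}{\prod_i(1-D^{\mu c_i})},\qquad r=\kappa+\sum_ic_i\gamma_i .\]
The exponent $r$ is a value of $\|n'\|$, so it is an integer and $F_\pi$ is rational.

Passing to the reverse ordering $\overline\pi$ keeps the same cuts, changes $\kappa$ into $-\kappa$, and changes the residue $\gamma_i$ at each cut into $\mu-\gamma_i$. Therefore
\[F_{\overline\pi}(D)=D^{-r}\prod_i\frac{D^{\mu c_i}}{1-D^{\mu c_i}}=(-1)^{|V|-1}F_\pi(D^{-1}).\]
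It remains to sum over $\pi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sym}, and with it the proof of Theorem~\ref{thm:rat}.

\section{Counting vertices and faces}\label{sec:biv}

Let $M_g(x,y)$ count rooted maps of genus $g$ with weight $x$ per vertex and $y$ per face. Let $T_\bullet$ and $T_\circ$ be the series without constant term such that
\[T_\bullet=x+T_\bullet^2+2T_\bullet T_\circ,\qquad T_\circ=y+T_\circ^2+2T_\bullet T_\circ .\]
The following theorem was first proved bijectively in \cite{AL26}. Here it comes from the case $\mu=2$ of Lemma~\ref{lem:recip}.

\begin{thm}[Bender, Canfield and Richmond \cite{BCR93}]
For $g\geq1$, the series $M_g(x,y)$ is a rational function of $T_\bullet$ and $T_\circ$.
\end{thm}

\begin{proof}
Color the corners of an equitable map black and white, so that along the tour the color changes at each stem and nowhere else. There are two such colorings. Give each leaf the color of the corner that precedes it. By the proof of Lemma~\ref{lem:cycle}, the two good leaves have different colors. Marking the black one identifies colored equitable maps with $\mathcal{O}_g^\times$, and the black corners are those of even height.

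In Lemma~\ref{lem:cut}, each non-root vertex of $m^*$ contains exactly one leaf, namely the half-edge leading to its parent. The marked leaf accounts for the root vertex of $m^*$. So, by Proposition~\ref{prop:radial}, $M_g(x,y)$ counts colored equitable maps with weight $x$ per black leaf and $y$ per white leaf.

Looking at the three positions of the bud shows that the trees replacing a black or a white leaf are counted by $T_\bullet$ or $T_\circ$ respectively. Next, the two sides of an edge have opposite colors, since its arcs have odd charge. Walk along a branch, and let $c$ be the color on the right just before an inner vertex. The four placements with both stems on one side preserve $c$, and have total weight $2T_\bullet+2T_\circ$. Each of the other two placements switches $c$ and has weight $T_c$.

Write $T_\bullet=X^2$ and $T_\circ=Y^2$. The weights $X^2$ and $Y^2$ of the switching vertices alternate along a branch, so each may be replaced by $XY$ at the cost of a single factor $\lambda$. This factor is $1$ if the shift is even. If the shift is odd, it is $X/Y$ or $Y/X$, according to the initial color. As in \eqref{eq:branch}, the branches of shift $j$ with a given initial color are then counted by $\lambda BD^{|j|}$, where now
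\[D=XY(1+D^2)+2(X^2+Y^2)D,\qquad B=\frac1{XY(D^{-1}-D)}.\]

Fix a scheme $s$ and the colors of the corners at its vertices. This amounts to fixing the color of one corner and the parities of all shifts. It determines the colors of the leaves of $s$ and all the factors $\lambda$. By Proposition~\ref{prop:height}(i) and the connectedness of $s$, the admissible vectors with given parities, if there are any, form a set $n+2\,d\Z^V$. Dividing by $|\Aut s|$ as in Lemma~\ref{lem:series}, we find that $M_g(x,y)$ is a finite linear combination of terms
\[X^iY^j\,B^{|E|}\sum_{n'\in\,n+2\,d\Z^V}D^{\|n'\|},\qquad i,j\in\Z .\]
By Proposition~\ref{prop:height}(ii) and Lemma~\ref{lem:recip}, each term is rational in $X$, $Y$, $D$ and invariant under $D\mapsto D^{-1}$. It is thus rational in $X$, $Y$ and $D+D^{-1}=(1-2X^2-2Y^2)/(XY)$, that is, in $X$ and $Y$.

Finally, $M_g(x,y)$ is a power series in $X^2$ and $Y^2$. So this rational function is even in $X$ and in $Y$, which makes it a rational function of $T_\bullet$ and $T_\circ$.
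\end{proof}

\begin{thebibliography}{99}

\bibitem{AL26}
M.~Albenque and M.~Lepoutre.
Combinatorial proof for the rationality of the bivariate generating series of maps in positive genus.
\emph{Ann. Inst. Henri Poincar\'e D}, 13:357--409, 2026. arXiv:2007.07692.

\bibitem{BS07}
M.~Beck and F.~Sottile.
Irrational proofs for three theorems of Stanley.
\emph{European J. Combin.}, 28:403--409, 2007.

\bibitem{BC91}
E.~A. Bender and E.~R. Canfield.
The number of rooted maps on an orientable surface.
\emph{J. Combin. Theory Ser. B}, 53:293--299, 1991.

\bibitem{BCR93}
E.~A. Bender, E.~R. Canfield, and L.~B. Richmond.
The asymptotic number of rooted maps on a surface. II. Enumeration by vertices and faces.
\emph{J. Combin. Theory Ser. A}, 63:318--329, 1993.

\bibitem{BC11}
O.~Bernardi and G.~Chapuy.
A bijection for covered maps, or a shortcut between Harer--Zagier's and Jackson's formulas.
\emph{J. Combin. Theory Ser. A}, 118:1718--1748, 2011.

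\bibitem{BGM26}
G.~Borot, A.~Giacchetto, and L.~Merkens.
A bijective topological recursion for maps.
arXiv:2608.00117, 2026.

\bibitem{BDG02}
J.~Bouttier, P.~Di~Francesco, and E.~Guitter.
Census of planar maps: from the one-matrix model solution to a combinatorial proof.
\emph{Nuclear Phys. B}, 645:477--499, 2002.

\bibitem{CMS09}
G.~Chapuy, M.~Marcus, and G.~Schaeffer.
A bijection for rooted maps on orientable surfaces.
\emph{SIAM J. Discrete Math.}, 23:1587--1611, 2009.

\bibitem{DL20}
M.~Do\l{}\k{e}ga and M.~Lepoutre.
Blossoming bijection for bipartite pointed maps and parametric rationality of general maps of any surface.
arXiv:2002.07238, 2020.

\bibitem{DM47}
A.~Dvoretzky and T.~Motzkin.
A problem of arrangements.
\emph{Duke Math. J.}, 14:305--313, 1947.

\bibitem{Eyn16}
B.~Eynard.
\emph{Counting Surfaces}. Birkh\"auser, 2016.

\bibitem{Lep19}
M.~Lepoutre.
Blossoming bijection for higher-genus maps.
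\emph{J. Combin. Theory Ser. A}, 165:187--224, 2019. arXiv:1711.05606.

\bibitem{Pro93}
J.~Propp.
Lattice structure for orientations of graphs.
Manuscript, 1993. arXiv:math/0209005.

\bibitem{Sch97}
G.~Schaeffer.
Bijective census and random generation of Eulerian planar maps with prescribed vertex degrees.
\emph{Electron. J. Combin.}, 4(1):R20, 1997.

\bibitem{Sta74}
R.~P. Stanley.
Combinatorial reciprocity theorems.
\emph{Adv. Math.}, 14:194--253, 1974.

\bibitem{Tut63}
W.~T. Tutte.
A census of planar maps.
\emph{Canad. J. Math.}, 15:249--271, 1963.

\end{thebibliography}

\end{document}
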